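\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times,hyperref}

\title{A short proof for the theta number of random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{Definition}[section]
\newtheorem{definition}[defi]{Definition}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{remark}[defi]{Remark}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\trace}{\operatorname{trace}}

\begin{document}

\begin{abstract}
Bachoc, Gundert and Passuello showed that the theta number of the Linial--Meshulam complex $X^k(n,p)$ has order $\sqrt{(n-k)(1-p)/p}$ when $p$ and $1-p$ are at least a large multiple of $\log(n)/n$. We give a short, self-contained proof with explicit constants. Both bounds are read off from the norm of one matrix, and this norm is estimated by one application of the Cauchy--Schwarz inequality followed by Markov's inequality. The proof uses no links and no result on the eigenvalues of random graphs.
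\end{abstract}

\maketitle

\section{Introduction}

The theta number $\vartheta(G)$, defined by Lov\'asz in \cite{Lov}, bounds the independence number of a graph $G$ from above by the value of a semidefinite program. Its typical size was found by Juh\'asz \cite{Ju}: for constant $p$ and $q:=1-p$, the theta number of the random graph $G(n,p)$ has order $\sqrt{nq/p}$. Coja-Oghlan \cite{CO} later allowed $p$ and $q$ to be as small as a large constant divided by $n$.

Bachoc, Gundert and Passuello \cite{BGP} extended the definition to a parameter $\vartheta_k(X)$ of $k$-dimensional simplicial complexes, and determined its order for the random complex $X^k(n,p)$ of \cite{LiMe,MW}. Their theorem \cite[Theorem 9.3]{BGP} says that for all $k\geq 1$ and $c>0$ there are $c_0,c_1,c_2>0$ such that, whenever $c_0\log(n)/n\leq p\leq 1-c_0\log(n)/n$,
\begin{equation}\label{eq:BGP}
c_1\sqrt{(n-k)q/p}\leq \vartheta_k(X^k(n,p))\leq c_2\sqrt{(n-k)q/p}
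\end{equation}
with probability at least $1-n^{-c}$. The purpose of this paper is to prove this statement from first principles. We obtain $c_1=1/9$ and $c_2=9k$.

The proof in \cite{BGP} passes to the links of the complex, following Garland \cite{Ga} and Gundert and Wagner \cite{GW}. For the upper bound it compares $\vartheta_k(X)$ with the theta numbers of the links. For the lower bound it localizes the adjacency matrix of the complement and applies a Chernoff bound to the number of faces. Both halves rest on eigenvalue estimates for $G(n,p)$ quoted from \cite{FO,HKP}. Most of the difficulty lies in these estimates, which are proved by the method of Kahn and Szemer\'edi \cite{FKS}: a discretization of the sphere, a separation into light and heavy pairs, and a case analysis based on edge discrepancy.

Our proof has two steps. The first is deterministic. If $W$ is the centered adjacency matrix of $X$, then
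\[
\frac{kn}{k+\|W\|/q}\leq\vartheta_k(X)\leq k+\frac{\|W\|}{p}.
\]
The second shows that $\|W\|\leq 8k\sqrt{(n-k)pq}$ with high probability. To this end we let $W$ act on vectors whose entries are polynomials of degree at most $m$ in the indicators of the $k$-faces. A weighted Cauchy--Schwarz inequality bounds this action, and hence the $2m$-th moment of $W$. The argument is the same for all $k$ and all $p$.

The order of $\|W\|$ is not new. For graphs, a shorter route than \cite{FO} is the theorem of Bandeira and van Handel \cite{BvH}, used after symmetrization. Its proof classifies closed walks by their shapes, compares them with those of a smaller Gaussian matrix, and then invokes Gaussian norm estimates. For complexes, Knowles and Rosenthal \cite{KR} and Leibzirer and Rosenthal \cite{LR} obtained the sharp constant by longer analyses of closed walks, the latter for $npq/\log n\to\infty$. Our argument gives up the sharp constant and needs neither walks, nor nets, nor symmetrization.

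The idea of letting a random matrix act on polynomials of low degree is also not ours. The closest work is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}, who develop it for Gaussian series, using Hermite polynomials and the commutation relations of creation and annihilation operators. They point to related arguments by Basu, Kothari and Midha \cite{BKM} and by Heidary. For sparse Bernoulli variables, multiplication has a degree-preserving part besides the parts that raise and lower the degree. Our contribution is Lemma \ref{lem:form}, where one choice of weights handles all three parts, together with the direct passage from $\|W\|$ to both sides of \eqref{eq:BGP}.

Section \ref{sec:complex} fixes notation, and Section \ref{sec:theta} defines $\vartheta_k$ and contains the deterministic step. The proof of \eqref{eq:BGP} is completed in Section \ref{sec:main}. Section \ref{sec:hierarchy}, which is not needed for \eqref{eq:BGP}, derives from the same two steps the estimate of \cite{BGP} for the higher theta numbers of $G(n,p)$.

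\section{Simplicial complexes and their matrices}\label{sec:complex}

Let $1\leq k<n$, $V=\{1,\dots,n\}$ and $N=\binom nk$. A \emph{simplicial complex} $X$ on $V$ is a family of subsets of $V$ that is stable under passing to subsets. We write $X_k$ for the set of its members of size $k+1$, the \emph{$k$-faces}. Nothing below depends on the other faces.

The letters $F,F'$ denote $k$-subsets of $V$, and matrices are indexed by $\binom Vk$ unless stated otherwise. For symmetric matrices we put $\la M,M'\ra=\trace(MM')$, which is nonnegative when $M,M'\succeq0$. The Euclidean norm and the operator norm are both denoted by $\|\cdot\|$.

If $F=\{x_0<\dots<x_{k-1}\}$ and $K=F\setminus\{x_j\}$, let $[F:K]=(-1)^j$. For the other $(k-1)$-sets $K$, let $[F:K]=0$. We call $F$ and $F'$ \emph{neighbors}, and write $F\sim F'$, if $|F\cup F'|=k+1$. In that case we set
\[
\epsilon_{F,F'}=\epsilon_{F',F}=[F:F\cap F'][F':F\cap F']\in\{\pm1\}.
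\]
Every $F$ has exactly $k(n-k)$ neighbors.

The \emph{down-Laplacian} of the complete complex is $L=\delta\delta^T$, where $\delta$ is the rectangular matrix with entries $[F:K]$. Its diagonal entries are $k$, its entry at $F\sim F'$ is $\epsilon_{F,F'}$, and its other entries vanish. Consequently
\begin{equation}\label{eq:L}
L\succeq0,\qquad \la L,L\ra=N\big(k^2+k(n-k)\big)=knN.
\end{equation}
The \emph{adjacency matrix} $A$ of $X$ has entry $\epsilon_{F,F'}$ if $F\cup F'\in X_k$, and $0$ otherwise. Given $0<p<1$ and $q=1-p$, the \emph{centered adjacency matrix} is
\[
W=A-p(L-kI).
\]

\section{The theta number and the centered adjacency matrix}\label{sec:theta}

\begin{definition}[{\cite[Definition 5.1]{BGP}}]\label{def:theta}
The number $\vartheta_k(X)$ is the supremum of $\la L,Y\ra$ over the matrices $Y\succeq0$ of trace $1$ such that
\begin{enumerate}
\item[(i)] $Y_{F,F'}=0$ if $F\cup F'\in X_k$ or $|F\cup F'|\geq k+2$;
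\item[(ii)] for $F\sim F'$, the number $\epsilon_{F,F'}Y_{F,F'}$ depends only on $F\cup F'$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:sandwich}
For every $X$ and every $0<p<1$, the norm $w=\|W\|$ satisfies
\[
\frac{kn}{k+w/q}\leq\vartheta_k(X)\leq k+\frac wp.
\]
\end{proposition}

\begin{proof}
If $Y$ is feasible, then $\la A,Y\ra=0$ by (i). Hence $p(\la L,Y\ra-k)=-\la W,Y\ra\leq w$, which is the upper bound.

For the lower bound, consider
\[
Y:=qL+(wI-W)=(L-kI-A)+(qk+w)I.
\]
The first expression shows that $Y\succeq0$ and $\la L,Y\ra\geq q\la L,L\ra$. In the second, the matrix $L-kI-A$ has entry $\epsilon_{F,F'}$ if $F\sim F'$ and $F\cup F'\notin X_k$, and $0$ otherwise. So $Y$ satisfies (i) and (ii) and has trace $(qk+w)N$. Dividing $Y$ by its trace, we get
\begin{equation}\label{eq:lower}
\vartheta_k(X)\geq\frac{\la L,L\ra/N}{k+w/q},
\end{equation}
and we conclude by \eqref{eq:L}.
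\end{proof}

\begin{remark}
As in \cite{Ju,BGP}, the matrix $Y$ is a shift of the adjacency matrix of the complement. Writing it as $qL$ plus a positive semidefinite matrix makes it unnecessary to count faces. This is in the spirit of Lov\'asz' inequality $\vartheta(G)\vartheta(\overline G)\geq n$.
\end{remark}

\section{Theta numbers in the random model}

The random complex $X^k(n,p)$ contains all subsets of $V$ of size at most $k$, and it contains each $(k+1)$-subset with probability $p$, independently. Thus $X^1(n,p)=G(n,p)$. We put
\[
\sigma=\sqrt{pq},\qquad \nu=(n-k)pq.
\]

\subsection{The order of $\vartheta_k(X^k(n,p))$}\label{sec:main}

\begin{theorem}\label{th:main}
If $\nu\geq1$, then with probability at least $1-n^ke^{-\nu}$,
\[
\tfrac19\sqrt{(n-k)q/p}\leq\vartheta_k(X^k(n,p))\leq 9k\sqrt{(n-k)q/p}.
\]
In particular, let $c>0$ and $c_0=2(k+1)(k+c+1)$. If $c_0\log(n)/n\leq p\leq1-c_0\log(n)/n$, then these bounds hold with probability at least $1-n^{-c}$.
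\end{theorem}

In view of Proposition \ref{prop:sandwich}, our task is to estimate $\|W\|$. For $H\in\binom V{k+1}$, let $\xi_H$ be the indicator of the event $H\in X_k$. The entries of $W$ are $\epsilon_{F,F'}(\xi_{F\cup F'}-p)$ for $F\sim F'$, and $0$ elsewhere. By independence, the products
\[
\chi_S=\prod_{H\in S}\frac{\xi_H-p}{\sigma},\qquad S\subseteq\binom V{k+1},
\]
form an orthonormal basis of the real functions of $X$, the usual $p$-biased Fourier basis. Write $S-H$ for $S\setminus\{H\}$. Since $(\xi_H-p)^2=\sigma^2+(q-p)(\xi_H-p)$, we have for $H\in S$
\begin{equation}\label{eq:mult}
(\xi_H-p)\chi_{S-H}=\sigma\chi_S,\qquad
(\xi_H-p)\chi_S=\sigma\chi_{S-H}+(q-p)\chi_S.
\end{equation}
Let $\PP_m$ be the Euclidean space of random vectors
\[
f=\sum_{|S|\leq m}\chi_Sf_S,\qquad f_S\in\R^{\binom Vk},\qquad\text{with}\quad
\|f\|_2^2:=\E\|f\|^2=\sum_{S,F}f_S(F)^2.
\]
By \eqref{eq:mult}, multiplication by $W$ maps $\PP_j$ into $\PP_{j+1}$.

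\begin{lemma}\label{lem:form}
Let $m\geq1$ and $\rho=2k\sqrt{2\nu+m}$. Then $|\E\la f,Wf\ra|\leq\rho\|f\|_2^2$ for all $f\in\PP_m$.
\end{lemma}

\begin{proof}
Let $F\sim F'$ and $H=F\cup F'$. By \eqref{eq:mult} and orthonormality, $\E[(\xi_H-p)f(F)f(F')]$ equals
\[
\sum_{S\ni H}\Big(\sigma f_S(F)f_{S-H}(F')+\sigma f_{S-H}(F)f_S(F')+(q-p)f_S(F)f_S(F')\Big).
\]
Multiply by $\epsilon_{F,F'}$ and sum over the ordered pairs $F\sim F'$. The first two terms give equal sums by symmetry, so
\[
\E\la f,Wf\ra=\sum_{(S,F,F')}\epsilon_{F,F'}\,f_S(F)\Big(2\sigma f_{S-H}(F')+(q-p)f_S(F')\Big).
\]
Here and below, the triples are those with $|S|\leq m$ and $H:=F\cup F'\in S$.

Let $d_S(F)$ be the number of $F'$ with $F\cup F'\in S$, that is, $k$ times the number of members of $S$ that contain $F$. Note that $\sum_Fd_S(F)=k(k+1)|S|$. The Cauchy--Schwarz inequality, together with $(a+b)^2\leq2a^2+2b^2$ and $|q-p|\leq1$, gives
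\[
\big(\E\la f,Wf\ra\big)^2\leq
\sum_{(S,F,F')}\frac{f_S(F)^2}{d_S(F)}\ \cdot
\sum_{(S,F,F')}d_S(F)\Big(8\sigma^2f_{S-H}(F')^2+2f_S(F')^2\Big).
\]
The first factor is at most $\|f\|_2^2$, by the definition of $d_S(F)$. In the second factor, fix $F'$ and a set $T$ with $|T|\leq m$, and collect the coefficient of $f_T(F')^2$. A neighbor $F$ of $F'$ contributes
\begin{itemize}
\item at most $8\sigma^2(d_T(F)+k)$ if $H\notin T$, through $S=T\cup\{H\}$;
\item $2d_T(F)$ if $H\in T$, through $S=T$.
\end{itemize}
As $8\sigma^2\leq2$, the coefficient is at most
\[
\sum_{F:\,F\sim F'}\big(8k\sigma^2+2d_T(F)\big)\leq 8k^2\nu+2k(k+1)m\leq\rho^2.
\]
Hence the second factor is at most $\rho^2\|f\|_2^2$.
\end{proof}

\begin{proposition}\label{prop:norm}
If $\nu\geq1$, then $\Prob\big(\|W\|>8k\sqrt\nu\big)\leq n^ke^{-\nu}$.
\end{proposition}

\begin{proof}
Take $m=\lceil\nu\rceil\leq2\nu$, so that $\rho\leq4k\sqrt\nu$. The bilinear form $\E\la g,Wf\ra$ on $\PP_m$ is symmetric, so Lemma \ref{lem:form} implies $|\E\la g,Wf\ra|\leq\rho\|g\|_2\|f\|_2$ for all $f,g\in\PP_m$. For $f\in\PP_{m-1}$ we may take $g=Wf$, and we find $\|Wf\|_2\leq\rho\|f\|_2$. Applying this $m$ times, starting from a standard basis vector $e_F\in\PP_0$, we obtain
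\[
\E\|W\|^{2m}\leq\E\trace(W^{2m})=\sum_F\|W^me_F\|_2^2\leq N\rho^{2m}.
\]
By Markov's inequality, $\Prob(\|W\|>2\rho)\leq N4^{-m}\leq n^ke^{-\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:norm}, $w=\|W\|\leq8k\sqrt\nu$ with the stated probability. Since $\nu\geq1$, we then have $k+w/p\leq9k\sqrt\nu/p$ and $k+w/q\leq9k\sqrt\nu/q$. Proposition \ref{prop:sandwich} yields
\[
\frac{\sqrt\nu}{9p}=\frac{(n-k)q}{9\sqrt\nu}\leq\frac{nq}{9\sqrt\nu}\leq\vartheta_k(X)\leq\frac{9k\sqrt\nu}{p}.
\]
This is the first claim, because $\sqrt\nu/p=\sqrt{(n-k)q/p}$. For the second, $pq\geq\frac12\min(p,q)$ and $n-k\geq n/(k+1)$ give $\nu\geq(k+c+1)\log n>1$, whence $n^ke^{-\nu}\leq n^{-c}$.
\end{proof}

\subsection{The higher theta numbers of $G(n,p)$}\label{sec:hierarchy}

For a graph $G$ on $V$, the number $\vartheta_\ell(G)$ of \cite[Section 8]{BGP} is given by Definition \ref{def:theta} with $k=\ell$ and two changes. The set $X_k$ is replaced by the family of $(\ell+1)$-sets that are not independent in $G$, and all matrices are restricted to the rows and columns indexed by independent $\ell$-sets. We use the letters $L$, $A$, $W$ for the restricted matrices and $N$ for their size. The proof of Proposition \ref{prop:sandwich} applies without change up to \eqref{eq:lower}, so if $N>0$ then
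\begin{equation}\label{eq:sandwich l}
\frac{\la L,L\ra/N}{\ell+\|W\|/q}\leq\vartheta_\ell(G)\leq\ell+\frac{\|W\|}p.
\end{equation}
Here the index set is random, and we do use the localization of \cite{Ga,GW,BGP}.

\begin{theorem}[{\cite[Theorem 9.5]{BGP}}]
Given $\ell\geq1$ and $c>0$, there is $c_0>0$ such that, if $\min(q^\ell,pq^{\ell-1})\geq c_0\log(n)/n$, then with probability at least $1-n^{-c}$,
\[
\tfrac1{32}\sqrt{nq^\ell/p}\leq\vartheta_\ell(G(n,p))\leq11\ell\sqrt{nq^\ell/p}.
\]
\end{theorem}

\begin{proof}
Put $\mu=(n-\ell+1)q^{\ell-1}$. For large $c_0$, the hypothesis forces $n\geq2\ell$ and $\mu pq\geq(c_0/4)\log n\geq4$. For an $(\ell-1)$-set $K$, let $V_K$ consist of the vertices outside $K$ that are adjacent to no vertex of $K$, and let $W_K$ be the centered adjacency matrix of the graph $G[V_K]$.

The size $n_K$ of $V_K$ is binomial with mean $\mu$. By Chernoff's bound, it lies in $[\mu/2,3\mu/2]$ except with probability $2e^{-\mu/12}$. Given such a set $V_K$, the graph $G[V_K]$ is distributed as $G(n_K,p)$, so Proposition \ref{prop:norm} with $k=1$ gives $\|W_K\|\leq10\sqrt{\mu pq}$ except with probability $ne^{-\mu pq/4}$. If $c_0$ is large, both estimates hold for all $K$ with probability at least $1-n^{-c}$. Assume that they do.

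No $V_K$ is empty, so an independent $\ell$-set can be chosen greedily, and $N>0$. The row of $L$ indexed by $F$ has squared length $\ell^2+\sum_{K\subset F}(n_K-1)\geq\ell\mu/2$. Next, for a vector $x$ and an independent $(\ell-1)$-set $K$, define $x_K(v)=[K\cup\{v\}:K]\,x(K\cup\{v\})$ for $v\in V_K$. For distinct $u,v\in V_K$, the set $K\cup\{u,v\}$ fails to be independent exactly when $\{u,v\}$ is an edge. Therefore
\[
\la x,Wx\ra=\sum_K\la x_K,W_Kx_K\ra,\qquad\sum_K\|x_K\|^2=\ell\|x\|^2,
\]
and so $\|W\|\leq10\ell\sqrt{\mu pq}$. Now \eqref{eq:sandwich l} gives $\frac1{22}\sqrt{\mu q/p}\leq\vartheta_\ell(G)\leq11\ell\sqrt{\mu q/p}$. Since $nq^\ell/2\leq\mu q\leq nq^\ell$, the theorem follows.
\end{proof}

\end{document}
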